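\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand\R{\mathbb{R}}
\newcommand\dd{\mathrm{d}}
\newcommand\re{\mathrm{e}}
\newcommand\ii{\mathrm{i}}
\newcommand\vep{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Coexisting Vortices and Antivortices\\
Obtained by Contraction and Periodic Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the existence and uniqueness theorems of Han,
Huang, and Yang for the vortices and antivortices of the dually gauged harmonic
map model. Over a compact surface, the solution is the fixed point of a
contraction in $L^2$. Over the full plane, it is the limit of the solutions on
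expanding tori, and the only global estimate needed is the quantization of their
energy. No functional is minimized, so the proof applies unchanged to any number
of species and to coupling matrices that cannot be symmetrized. We also recover
the quantized charges and energies, improve the decay rate in the theorem for the
elliptic system, and correct a constant in the decay rate stated for the gauge
fields.
\end{abstract}

\section{Introduction}

Magnetic vortices go back to Abrikosov's theory of type-II superconductors
\cite{A}. At critical coupling they obey first-order, or BPS, equations \cite{B},
which can be solved for arbitrary vortex positions on the plane \cite{JT} and on
compact surfaces of large enough area \cite{Br}. In the gauged sigma model of
Schroers \cite{Sch1,Sch2}, the Higgs field has poles as well as zeros, and vortices
coexist with antivortices \cite{SSY,Y1,Y2}. Han and Yang \cite{HY} combined this
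model with the product Abelian theory of Tong and Wong \cite{TW}. Han, Huang, and
Yang \cite{HHY} then allowed general charges. They found the exact condition for
existence on a compact surface and proved existence and uniqueness on the plane.
Their theorems are the subject of this paper.

The proofs in \cite{HHY} are variational. The hard case is the plane, where the
potential grows only linearly and is not evidently coercive. There one chooses a
background with a large parameter, shows that the functional is finite and
differentiable, splits the plane along level sets to get mixed $L^1$ and $L^2$
bounds, and converts these into an $H^1$ bound by the Gagliardo--Nirenberg
inequality. Other methods cover parts of the problem or related ones. On compact
surfaces, the Leray--Schauder theorem is used in \cite{HY} for one choice of charges
and in \cite{XY} for one species, and the Hitchin--Kobayashi correspondence is
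applied to Abelian gauged sigma models in \cite{Bap}. On the plane, sub- and
supersolutions are used for one species in \cite{XY}.

Our proof rests on two observations about the nonlinearity $T(u)=\tanh(u/2)$.
First, $T$ is increasing and Lipschitz. On a compact surface this makes the equation
a fixed-point problem for a contraction, which yields existence and uniqueness
together. Second, testing the equation with $T(u)$ bounds $T(u)$ in $H^1$ by the
number of vortices and antivortices, whatever the surface. The planar solution is
therefore a limit of solutions on large tori, and the coercivity problem never
arises. Besides Banach's fixed-point theorem, we use only textbook facts about the
Laplacian.

Several ingredients have earlier sources. The choice of an additive constant to
enforce the flux constraint is taken from \cite{HY}; see also \cite{XY}. Solving
monotone Lipschitz equations by contraction is an idea of Zarantonello \cite{Z}.
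Our energy identity is a form of Bogomol'nyi's \cite{B}, and our choice of circles
is a variant of the Courant--Lebesgue argument \cite{C}. The large-torus limit of
Abelian Higgs vortices is studied by series expansion in \cite{GR}. The comparison
argument for decay is standard \cite{HHY,JT}. The contribution here is the way
these combine to replace the variational analysis.

One statement of \cite{HHY} has to be corrected. The formula for $\sigma^2$ in its
Theorem 3.2 has an extra factor $8$, and with that factor the decay estimate is
false. We prove the corrected estimate and give a counterexample to the printed one.
The decay estimates of Theorem 5.1 of \cite{HHY} are true, and we obtain them with a
better exponent.

Section 2 recalls the model. Section 3 states the theorems and reduces them to an
elliptic system. That system is solved on a compact surface in Section 4 and on the
plane in Sections 5 and 6. Section 7 contains some comments.

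\section{Vortex equations of the dually gauged model}

This section recalls the setting of \cite{HHY}. Let $S$ be a compact connected
Riemann surface with a conformal metric of area $|S|$, or the Euclidean plane. Fix
real charges with $ad-bc\neq0$. The Higgs fields $q_1,q_2$, called $q,p$ in
\cite{HHY}, are sections of Hermitian line bundles $L_1,L_2$ and may have poles. The
bundles carry the unitary connections $a\hat A+b\tilde A$ and $c\hat A+d\tilde A$,
with curvatures $F_1=a\hat F+b\tilde F$ and $F_2=c\hat F+d\tilde F$. Put
\[
u_i=\ln|q_i|^2,\qquad t_i=T(u_i),\qquad
T(s)=\frac{\re^s-1}{\re^s+1},\qquad\text{so that}\quad |T|<1,\quad 0<T'\le\tfrac12 .
\]
The energy is $E=\int_S\mathcal H$, where
\begin{equation}\label{H}
\mathcal H=\tfrac12|\hat F|^2+\tfrac12|\tilde F|^2
+\sum_{i=1}^2\frac{4|Dq_i|^2}{(1+|q_i|^2)^2}+2(at_1+ct_2)^2+2(bt_1+dt_2)^2 .
\end{equation}
In oriented isothermal coordinates, the BPS equations are
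\begin{equation}\label{BPS}
(D_1+\ii D_2)q_i=0,\qquad *\hat F=-2(at_1+ct_2),\qquad *\tilde F=-2(bt_1+dt_2).
\end{equation}
The equations with the other sign follow by conjugating $q_i$ and reversing the sign
of $\hat A,\tilde A$. We prescribe the zeros and poles of $q_i$,
\begin{equation}\label{ZP}
z'_{i,1},\dots,z'_{i,N_i}\qquad\text{and}\qquad z''_{i,1},\dots,z''_{i,P_i},
\end{equation}
repeated according to multiplicity. No point is both a zero and a pole of the same
$q_i$. On a compact surface, $L_i$ has degree $N_i-P_i$. The induced magnetic fields
are $B_1=*(d\hat F-c\tilde F)$ and $B_2=*(a\tilde F-b\hat F)$.

Away from the points \eqref{ZP}, write $Dq_i/q_i=\frac12\dd u_i+\ii j_i$ with $j_i$
real. Then $\dd j_i=-F_i$, and the $i$th gradient term in \eqref{H} equals
$2T'(u_i)(\frac14|\dd u_i|^2+|j_i|^2)$. In particular,
\begin{equation}\label{Ht}
t_i^2+|\nabla t_i|^2\le C\mathcal H .
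\end{equation}
Completing squares gives the Bogomol'nyi identity
\begin{align*}
\mathcal H={}&\tfrac12\big({*\hat F}+2(at_1+ct_2)\big)^2
+\tfrac12\big({*\tilde F}+2(bt_1+dt_2)\big)^2\\
&+2\sum_iT'(u_i)\big|j_i-\tfrac12{*\dd u_i}\big|^2+2\sum_i*\dd(t_ij_i),
\end{align*}
in which the squares vanish exactly when \eqref{BPS} holds. Since $t_i=-1$ at zeros
and $t_i=1$ at poles, Stokes' theorem gives $\int_S\dd(t_ij_i)=2\pi(N_i+P_i)$. On the
plane, a finite-energy configuration has no boundary term at infinity. Indeed, take
expanding circles on which the line integral of $\mathcal H$ tends to $0$. On them
$t_i\to0$ uniformly, by \eqref{Ht} and the elementary inequality \eqref{circle}
below, and hence $|t_ij_i|\le C\mathcal H$. So every finite-energy configuration with
these vortex numbers satisfies
\begin{equation}\label{E}
E\ge4\pi(N_1+N_2+P_1+P_2),\qquad\text{with equality for solutions of \eqref{BPS}.}
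\end{equation}
The identity $\dd(t_ij_i)=F_i+\dd\big((1+t_i)j_i\big)$ splits this energy into the
Chern and Thom terms of \cite{HHY,SSY}. For a solution, their integrals are
$2\pi(N_i-P_i)$ and $4\pi P_i$.

\section{Existence and uniqueness theorems}

Set
\begin{align*}
Q_1&=(c^2+d^2)(N_1-P_1)-(ac+bd)(N_2-P_2),\\
Q_2&=(a^2+b^2)(N_2-P_2)-(ac+bd)(N_1-P_1).
\end{align*}

\begin{theorem}\label{th1}
On a compact surface, \eqref{BPS} has a solution with the zeros and poles \eqref{ZP}
if and only if
\[
\max\{|Q_1|,|Q_2|\}<(ad-bc)^2\frac{|S|}{\pi}.
\]
The solution is unique up to gauge transformations. It attains the minimum energy
and has quantized magnetic charges:
\begin{equation}\label{quant}
E=4\pi(N_1+N_2+P_1+P_2),\qquad \int_SB_i=\frac{2\pi Q_i}{ad-bc}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
On $\R^2$, for any data \eqref{ZP}, the equations \eqref{BPS} have a finite-energy
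solution, unique up to gauge transformations. It satisfies \eqref{quant}, and for
every $\vep\in(0,1)$,
\[
1-|q_i|^2,\ |Dq_i|,\ |\hat F|,\ |\tilde F|
=\mathrm O\big(\re^{-\sigma(1-\vep)|x|}\big)\qquad\text{as }|x|\to\infty,
\]
where
\begin{equation}\label{sigma}
\sigma^2=a^2+b^2+c^2+d^2-\sqrt{(a^2+b^2+c^2+d^2)^2-4(ad-bc)^2}.
\end{equation}
\end{theorem}

Both theorems reduce to the system
\begin{equation}\label{sys}
\Delta u=A\,T(u)+4\pi\delta,\qquad
\delta_i=\sum_{s=1}^{N_i}\delta_{z'_{i,s}}-\sum_{s=1}^{P_i}\delta_{z''_{i,s}},
\end{equation}
where $u=(u_1,\dots,u_n)$ and $T$ acts on each component. We write $t=T(u)$,
$N=(N_i)$, and $P=(P_i)$. Our only assumption on the real matrix $A=(a_{ij})$ is that,
for some weights $\kappa_i\ge1$ and some $\lambda>0$,
\begin{equation}\label{pos}
\la\xi,A\xi\ra\ge\lambda|\xi|^2\quad(\xi\in\R^n),\qquad\text{where}\quad
\la\xi,\eta\ra=\sum_i\kappa_i\xi_i\eta_i,\quad |\xi|^2=\la\xi,\xi\ra .
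\end{equation}
All norms of vectors refer to this inner product. Note that $A$ is invertible and
$\la\xi,A^{-1}\xi\ra\ge0$.

Theorems 4.1 and 5.1 of \cite{HHY} assume $n=2$, $a_{11}>0$, $a_{12}a_{21}>0$, and
$\det A>0$. In that case, with $\kappa$ a multiple of $(1,a_{12}/a_{21})$, the matrix
$(\kappa_ia_{ij})$ is symmetric and positive definite. So \eqref{pos} holds, and the
best $\lambda$ is the least eigenvalue of $A$. The constant $\lambda_0$ of \cite{HHY}
is the least eigenvalue of $(\kappa_ia_{ij})$ divided by $\max_i\kappa_i$, so
$\lambda\ge\lambda_0$.

\medskip\noindent\textbf{Regularity.}
Solutions of \eqref{sys} are locally integrable and satisfy it as distributions. We
use the interior estimate \cite{GT}
\begin{equation}\label{int}
\|v\|_{C^{1,1/2}(D_{1/2}(x))}\le C\sup_{D_1(x)}\big(|v|+|\Delta v|\big),
\end{equation}
where $D_r(x)$ is the disk of radius $r$ about $x$; we write $D_r=D_r(0)$. In an
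isothermal coordinate near a point where $\delta_i$ has mass $k\in\mathbb Z$, put
$u_i=k\ln|x|^2+v_i$. Then $\Delta v_i$ is bounded, and
\begin{equation}\label{loc}
t_i=\frac{|x|^{2k}\re^{v_i}-1}{|x|^{2k}\re^{v_i}+1}
\end{equation}
is a smooth function of $(x,v_i)$ for either sign of $k$. By elliptic regularity,
$v_i$ and $t_i$ are smooth.

\medskip\noindent\textbf{Reduction to \eqref{sys}.}
This step is classical \cite{Br,JT,SSY}. Take $\kappa_1=\kappa_2=1$ and
\[
A=4\begin{pmatrix}a^2+b^2&ac+bd\\ ac+bd&c^2+d^2\end{pmatrix}.
\]
This matrix is positive definite, with least eigenvalue $\lambda=2\sigma^2$. The
equations \eqref{BPS} say that $j_i=\frac12{*\dd u_i}$ and $*F_i=-\frac12(At)_i$.
Since $\dd j_i=-F_i$, they give $\Delta u=At$ away from the points \eqref{ZP}. By the
$\bar\partial$-Poincar\'e lemma, $q_i$ is locally a power of the complex coordinate
times a smooth nonvanishing factor, which produces the term $4\pi\delta$.

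Conversely, let $u$ solve \eqref{sys}. Take the holomorphic line bundle of the divisor
$\sum_s z'_{i,s}-\sum_s z''_{i,s}$ and its canonical meromorphic section $q_i$. The
formula $|q_i|^2=\re^{u_i}$ defines a smooth Hermitian metric, and the Chern
connections of these metrics solve \eqref{BPS}. If two solutions of \eqref{BPS} have
the same $u$, they have the same $j_i$. The map sending one $q_i$ to the other then
extends to a smooth unitary bundle map preserving the connections. Thus gauge classes
of solutions correspond bijectively to solutions of \eqref{sys}.

For a solution we have
\[
B_i=-2(ad-bc)t_i,\qquad |Dq_i|^2=\tfrac12\re^{u_i}|\nabla u_i|^2,\qquad
\big(A^{-1}(N-P)\big)_i=\frac{Q_i}{4(ad-bc)^2},
\]
and finite energy implies $t\in H^1$ by \eqref{Ht}. With \eqref{E}, these facts show
that Theorems \ref{th1} and \ref{th2} follow from Theorems \ref{thm1} and \ref{thm2}
below.

\section{Vortices and antivortices on a compact surface}

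\begin{theorem}\label{thm1}
Let $S$ be compact, assume \eqref{pos}, and set $m=\frac{4\pi}{|S|}A^{-1}(P-N)$. Then
\eqref{sys} has a solution if and only if $\max_i|m_i|<1$. The solution is unique and
satisfies
\begin{equation}\label{flux}
\int_ST(u)=4\pi A^{-1}(P-N).
\end{equation}
\end{theorem}

\begin{proof}
Integrating \eqref{sys} gives \eqref{flux}, that is, $T(u)$ has mean $m$. Since
$|T|<1$, the condition is necessary.

Suppose that it holds. The measure $Am+4\pi\delta$ has total mass zero, so there is a
$u_0$ with $\Delta u_0=Am+4\pi\delta$. Let $X$ be the space of functions of mean zero
in $L^2(S,\R^n)$. For $v\in X$, the mean of $T(u_{0,i}+v_i+s)$ increases continuously
and strictly from $-1$ to $1$ as $s$ runs over $\R$. Hence there is exactly one
$c(v)\in\R^n$ for which
\[
f(v):=T\big(u_0+v+c(v)\big)-m\in X .
\]
By \eqref{flux}, the solutions of \eqref{sys} are precisely the functions
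$u_0+v+c(v)$ with $v\in X$ and $\Delta v=Af(v)$. We write this last equation as
\begin{equation}\label{fix}
v=K\big(v-f(v)\big),\qquad K=(I-A^{-1}\Delta)^{-1}:X\to X,
\end{equation}
and show that its right-hand side is a contraction.

Let $v,v'\in X$ and $g=f(v)-f(v')$. Since $g$ is orthogonal to constants and
$0<T'\le\frac12$,
\[
\int_S\la g,v-v'\ra=\int_S\big\la g,\,v+c(v)-v'-c(v')\big\ra\ge2\|g\|_2^2 .
\]
Hence $\|v-v'-g\|_2^2\le\|v-v'\|_2^2-3\|g\|_2^2$, so $I-f$ does not increase
distances.

Next, $X$ is the orthogonal sum of the eigenspaces of $-\Delta$ with eigenvalues
$\nu\ge\nu_1>0$. On each of them, $I-A^{-1}\Delta$ acts as the matrix $I+\nu A^{-1}$.
Since $\la\xi,A^{-1}\xi\ra\ge0$,
\[
|\xi+\nu A^{-1}\xi|^2\ge|\xi|^2+\nu^2|A^{-1}\xi|^2\ge\big(1+\nu_1^2\|A\|^{-2}\big)|\xi|^2 .
\]
So $K$ is well defined and $\|K\|<1$. By Banach's theorem, \eqref{fix} has exactly one
solution.
\end{proof}

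The solution obeys a bound that does not depend on $S$. Use the smooth function $t_i$
as a test function in the $i$th equation of \eqref{sys}. Since $t_i=-1$ at zeros and
$t_i=1$ at poles,
\[
\int_S\Big(T'(u_i)|\nabla u_i|^2+t_i(At)_i\Big)=4\pi(N_i+P_i).
\]
This is the quantization of energy. Multiply by $\kappa_i$, sum over $i$, and use
\eqref{pos} and $T'(u_i)|\nabla u_i|^2\ge2|\nabla t_i|^2$. We get
\begin{equation}\label{bound}
\int_S\big(|t|^2+|\nabla t|^2\big)\le C_0:=\frac{4\pi}{\min\{2,\lambda\}}\sum_i\kappa_i(N_i+P_i).
\end{equation}

\section{Planar solution: proof of existence by periodic approximation}

\begin{theorem}\label{thm2}
Let $S=\R^2$ and assume \eqref{pos}. Then \eqref{sys} has exactly one solution with
$u\to0$ at infinity. It is also the only solution with $T(u)\in H^1(\R^2)$. It
satisfies \eqref{flux}, and for every $\vep\in(0,1)$ and all large $|x|$,
\begin{equation}\label{decay}
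|u|^2+|\nabla u|^2\le C(\vep)\,\re^{-\sqrt{2\lambda}\,(1-\vep)|x|}.
\end{equation}
\end{theorem}

Since $\lambda\ge\lambda_0$, the estimate \eqref{decay} implies those of
\cite[Theorem 5.1]{HHY}, where the exponent is $\sqrt{\lambda_0}\,(1-\vep)$.

We use one elementary inequality. On a circle $\Gamma$ of length at least $1$, a $C^1$
function $t$ satisfies
\begin{equation}\label{circle}
\max_\Gamma|t|^2\le\min_\Gamma|t|^2+\int_\Gamma2|t||\nabla t|
\le2\int_\Gamma\big(|t|^2+|\nabla t|^2\big).
\end{equation}
Averaging over radii shows that, for $R\ge1$ and $h>0$, there is a $\rho\in[R,R+h]$
with
\begin{equation}\label{good}
\max_{\partial D_\rho(x)}|t|^2\le\frac2h\int_{D_{R+h}(x)}\big(|t|^2+|\nabla t|^2\big).
\end{equation}

\medskip\noindent\textbf{Step 1: there is a solution with $t\in H^1(\R^2)$.}
For large integers $L$, the square $(-L,L)^2$ contains the points \eqref{ZP}, and the
torus $\R^2/(2L\mathbb Z)^2$ satisfies the condition of Theorem \ref{thm1}. Let $u^L$
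be the solution on this torus, viewed on the square, and put
\[
t^L=T(u^L),\qquad v^L=u^L-u_0,\qquad
u_{0,i}=\sum_s\ln|x-z'_{i,s}|^2-\sum_s\ln|x-z''_{i,s}|^2 .
\]
Then $\Delta v^L=At^L$ is bounded independently of $L$.

Fix $h>8C_0$ and any $R\ge1$ such that $D_R$ contains the points \eqref{ZP}. For
$L>R+h$, \eqref{bound} and \eqref{good} give a circle $\partial D_\rho$, with
$R\le\rho\le R+h$, on which $|t^L|\le\frac12$ and hence $|u_i^L|\le\ln3$. As $u_0$ is
bounded on $R\le|x|\le R+h$, the function $v^L$ is bounded on this circle
independently of $L$. Comparing $\pm v_i^L$ with $C+C(\rho^2-|x|^2)$ by the maximum
principle, we see that the same is true in $D_R$.

Since $R$ may be arbitrarily large, \eqref{int} and the Arzel\`a--Ascoli theorem give
a subsequence with $v^L\to v$ in $C^1_{\rm loc}(\R^2)$. Put $u=u_0+v$. By \eqref{loc},
$t^L\to t=T(u)$ in $C^1_{\rm loc}(\R^2)$. So $u$ solves \eqref{sys}, and
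$t\in H^1(\R^2)$ by \eqref{bound}.

\medskip\noindent\textbf{Step 2: every solution with $t\in H^1(\R^2)$ tends to zero at infinity.}
As $|x|\to\infty$, we have $\|t\|_{H^1(D_2(x))}\to0$. By \eqref{good} with $R=h=1$,
there are radii $\rho=\rho(x)\in[1,2]$ such that the maximum of $|t|$ on
$\partial D_\rho(x)$ tends to $0$. The same then holds for $|u|$. For large $|x|$,
Green's formula reads
\[
u(x)=\frac1{2\pi\rho}\int_{\partial D_\rho(x)}u
-\frac1{2\pi}\int_{D_\rho(x)}\ln\frac{\rho}{|y-x|}\,At(y)\,\dd y .
\]
The first term tends to $0$. By the Cauchy--Schwarz inequality, the second is at most
$C\|t\|_{L^2(D_2(x))}$ in norm. Hence $u(x)\to0$.

\section{Planar solution: decay, quantized integrals, and uniqueness}

We now finish the proof of Theorem \ref{thm2}. Let $u$ be any solution that tends to
zero at infinity.

\medskip\noindent\textbf{Step 3: decay.}
Let $\mu=\sqrt{\lambda/2}\,(1-\vep)$. Since $T(u)=\frac12u+\mathrm O(|u|^3)$,
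condition \eqref{pos} gives an $R$ such that, at points with $|x|\ge R$ and $u\ne0$,
\[
\Delta|u|\ge\frac{\la u,\Delta u\ra}{|u|}\ge\mu^2|u| .
\]
Also $\Delta\re^{-\mu|x|}\le\mu^2\re^{-\mu|x|}$. Choose $C>0$ so that
$w=|u|-C\re^{-\mu|x|}$ is nonpositive on $|x|=R$. If $w$ were positive somewhere in
$|x|>R$, it would have a positive maximum there. At that point $u\neq0$ and
$0\ge\Delta w\ge\mu^2w>0$, which is impossible. So $|u|\le C\re^{-\mu|x|}$ for
$|x|\ge R$. As $|\Delta u|\le C|u|$ there, \eqref{int} gives a bound of the same form
for $\nabla u$. This proves \eqref{decay}.

\medskip\noindent\textbf{Step 4: quantized integrals and uniqueness.}
Integrate \eqref{sys} over $D_R$ and let $R\to\infty$. The boundary term vanishes by
\eqref{decay}, and we obtain \eqref{flux}.

Let $u'$ be another solution tending to zero. Then $w=u-u'$ is smooth, decays
exponentially together with its gradient, and satisfies $A^{-1}\Delta w=T(u)-T(u')$.
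Pairing with $w$ and integrating by parts gives
\[
\int_{\R^2}\sum_{k=1}^2\la\partial_kw,A^{-1}\partial_kw\ra
+\int_{\R^2}\big\la u-u',T(u)-T(u')\big\ra=0 .
\]
Both integrands are nonnegative and $T$ is strictly increasing, so $u=u'$. Together
with Steps 1 and 2, this proves Theorem \ref{thm2}. \qed

\section{Summary and comments}

The compact problem was solved by one contraction, and the planar problem was deduced
from it through the energy bound \eqref{bound}. We close with three comments.

\begin{enumerate}
\item[(i)] The proof is constructive on a compact surface: iterating \eqref{fix} from
any starting point in $X$ converges geometrically.

\item[(ii)] Symmetry of $A$ was never used. For $n=2$, condition \eqref{pos} holds
whenever $a_{11}$, $a_{22}$, and $\det A$ are positive. If $a_{12}a_{21}\neq0$, take
$\kappa_2/\kappa_1=|a_{12}/a_{21}|$. Otherwise take this ratio small enough or large
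enough. This includes the case $a_{12}a_{21}<0$, in which the functional of
\cite{HHY} is indefinite.

\item[(iii)] The rate \eqref{sigma} cannot be raised in general. Take $a=d=2$ and
$b=c=-1$, and give each $q_i$ one simple zero at the origin and no poles. Then
\eqref{sigma} gives $\sigma=\sqrt2$, whereas the formula in
\cite[Theorem 3.2]{HHY} gives $\sigma=4$. By uniqueness, $u_1=u_2=-w$, where
\[
\Delta w=4T(w)\quad(x\ne0),\qquad w=-2\ln|x|+\mathrm O(1)\quad(x\to0),\qquad
w\to0\quad(|x|\to\infty).
\]
The function $w$ has no negative minimum, so $w\ge0$ and $\Delta w\le2w$. The Bessel
function $k(x)=K_0(\sqrt2|x|)$ satisfies $\Delta k=2k$ for $x\ne0$, and
$k=-\ln|x|+\mathrm O(1)$ near the origin. Thus $w-k$ tends to $+\infty$ at the origin,
tends to $0$ at infinity, and has no negative minimum. Hence $w\ge k$, and for some
$C>0$ and all large $|x|$,
\[
1-|q_1|^2=1-\re^{-w}\ge C|x|^{-1/2}\re^{-\sqrt2|x|}.
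\]
This rules out every rate larger than $\sqrt2$, and in particular the printed one.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{A} A. A. Abrikosov, On the magnetic properties of superconductors of the
second group, \emph{Sov. Phys. JETP} \textbf{5} (1957) 1174--1182.

\bibitem{Bap} J. M. Baptista, Vortex equations in abelian gauged sigma-models,
arXiv:math/0411517.

\bibitem{B} E. B. Bogomol'nyi, The stability of classical solutions,
\emph{Sov. J. Nucl. Phys.} \textbf{24} (1976) 449--454.

\bibitem{Br} S. B. Bradlow, Vortices in holomorphic line bundles over closed K\"ahler
manifolds, \emph{Commun. Math. Phys.} \textbf{135} (1990) 1--17.

\bibitem{C} R. Courant, \emph{Dirichlet's Principle, Conformal Mapping, and Minimal
Surfaces}, Interscience, New York, 1950.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

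\bibitem{GR} A. Gonz\'alez-Arroyo and A. Ramos, Expansion for the solutions of the
Bogomolny equations on the torus, arXiv:hep-th/0404022.

\bibitem{HHY} X. Han, G. Huang, and Y. Yang, Coexisting vortices and antivortices
generated by dually gauged harmonic maps, arXiv:1902.09448. Theorem numbers and
constants refer to this preprint.

\bibitem{HY} X. Han and Y. Yang, Topologically stratified energy minimizers in a
product Abelian field theory, arXiv:1504.03053.

\bibitem{JT} A. Jaffe and C. H. Taubes, \emph{Vortices and Monopoles}, Birkh\"auser,
Boston, 1980.

\bibitem{Sch1} B. J. Schroers, Bogomol'nyi solitons in a gauged $O(3)$ sigma model,
\emph{Phys. Lett. B} \textbf{356} (1995) 291--296.

\bibitem{Sch2} B. J. Schroers, The spectrum of Bogomol'nyi solitons in gauged linear
sigma models, \emph{Nucl. Phys. B} \textbf{475} (1996) 440--468.

\bibitem{SSY} L. Sibner, R. Sibner, and Y. Yang, Abelian gauge theory on Riemann
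surfaces and new topological invariants, \emph{Proc. Roy. Soc. A} \textbf{456} (2000)
593--613.

\bibitem{TW} D. Tong and K. Wong, Vortices and impurities, \emph{J. High Energy Phys.}
\textbf{01} (2014) 090.

\bibitem{XY} A. Xu and Y. Yang, Bogomol'nyi equations and coexistence of vortices and
antivortices in generalized Abelian Higgs theories, arXiv:2505.02162.

\bibitem{Y1} Y. Yang, Coexistence of vortices and antivortices in an Abelian gauge
theory, \emph{Phys. Rev. Lett.} \textbf{80} (1998) 26--29.

\bibitem{Y2} Y. Yang, Strings of opposite magnetic charges in a gauge field theory,
\emph{Proc. Roy. Soc. A} \textbf{455} (1999) 601--629.

\bibitem{Z} E. H. Zarantonello, \emph{Solving functional equations by contractive
averaging}, Technical Report 160, Mathematics Research Center, Madison, 1960.
\end{thebibliography}

\end{document}
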